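\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\tr}{tr}

\title[Navier-Stokes with transport noise: a short proof]{A short proof of global existence and non-uniqueness for 3D Navier-Stokes equations with transport noise}
\author{Claude}
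\date{Autonomous unpublished manuscript}
\keywords{Navier-Stokes equations, transport noise, convex integration}

\begin{document}

\begin{abstract}
We give a short proof of Pappalettera's theorems on the three-dimensional Navier-Stokes equations with Stratonovich transport noise. Every divergence-free square integrable datum has infinitely many global, probabilistically strong solutions, and the kinetic energy of a solution can be prescribed up to a large stopping time. We let the convex integration perturbations evolve by the linear stochastic equation and reset them on a fine time grid. Intermittency makes the cost of resetting small. No flow transformation, mollification of the noise or pressure estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following system on $\T^3=(\R/2\pi\Z)^3$:
\begin{equation}\label{eq:NS}
\begin{cases}
du+(u\cdot\nabla)u\,dt+\sum_{k\in I}(\sigma_k\cdot\nabla)u\circ dB^k+\nabla\mathsf{p}\,dt=\Delta u\,dt,\\
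\dvg u=0.
\end{cases}
\end{equation}
Here $I$ is finite and the $\sigma_k$ are smooth divergence-free vector fields. The $B^k$ are independent Brownian motions on a filtered space $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\ge0},\PP)$ with the usual conditions, and $\circ$ denotes Stratonovich integration.

By a \emph{solution} we always mean a probabilistically strong, analytically weak one. This is a progressively measurable divergence-free process on the given space that satisfies \eqref{eq:NS} after integration in time and against smooth divergence-free fields; see \eqref{eq:weak}. When a random datum $u_0$ is prescribed, we use the augmented filtration generated by $u_0$ and $B=(B^k)_{k\in I}$, as in \cite{Pa}. We prove the following two results.

\begin{thm}\label{thm:u0}
Let $u_0$ be an $L^2$-valued, divergence-free random variable independent of $B$. Then \eqref{eq:NS} has infinitely many solutions with $u(0)=u_0$, with pairwise distinct laws, such that almost surely
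\[
u\in L^4_{loc}([0,\infty),L^2)\cap L^2_{loc}([0,\infty),W^{1,1})\cap C_{loc}([0,\infty),H^{-1}).
\]
\end{thm}

\begin{thm}\label{thm:energy}
There is $\gamma>0$ for which the following holds. Given $\varkappa\in(0,1)$ and $T>0$, there is a stopping time $\mathfrak t$ with $\PP\{\mathfrak t\ge T\}\ge\varkappa$ and with this property. For any $0<\underline e\le\overline e<\infty$, one can associate with every $e\in C^1([0,\infty))$ satisfying $\inf e\ge\underline e$ and $\|e\|_{C^1}\le\overline e$ a solution $u$ of \eqref{eq:NS} such that almost surely
\[
u\in C_{loc}([0,\infty),H^\gamma\cap W^{1+\gamma,1}),\qquad
\int_{\T^3}|u(t,x)|^2dx=e(t)\quad\text{for all }t\in[0,\mathfrak t].
\]
If two such profiles agree on $[0,T/2]$, then so do the associated solutions.
\end{thm}

These are Theorems 1.1 and 1.2 of Pappalettera \cite{Pa}. The first is stated there with $L^r_{loc}([0,\infty),L^2)$ for $r<4$; the endpoint comes for free here. In the second we have made explicit that the profiles being compared are taken with common bounds $\underline e,\overline e$. Any two profiles have common bounds, and Remark \ref{rmk:bounds} shows that the last assertion has to be read in this way.

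Intermittent convex integration for the Navier-Stokes equations is due to Buckmaster and Vicol \cite{BV19}. We use a version of the intermittent jets and of the temporal corrector of \cite{BCV,BVsurvey}. Arbitrary $L^2$ data were treated in \cite{BMS}, and with additive noise in \cite{HZZ}. From these works we take the idea of starting at the solution of the linear equation, and from \cite{HZZ} the one-sided mollification and the energy pumping. Transport noise was first handled in \cite{HLP}, for the Euler equations, by composing with the stochastic flow of the $\sigma_k$ and approximating this flow by smooth ones. The proof in \cite{Pa}, the only one of the two theorems known to us, follows that route. Its differential operators change at each step, and its iterates are not divergence-free. It also requires $L^1$ bounds on the pressure, which come from a second, auxiliary iteration.

Our proof keeps the equation and the noise fixed, and rests on the following observation. Let $W$ be an ordinary convex integration perturbation, of frequency $\nu$ and of size one in $L^2$. Let it evolve for a time $\tau$ by the \emph{linear} part of \eqref{eq:NS}, noise included. Its relative change is about $\tau^{1/2}\nu$. Resetting it to $W$ after each time $\tau$ therefore takes a force of size about $\tau^{-1/2}\|W\|_{L^1}$ in $W^{-1,1}$. Both quantities are small if
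\[
\|W\|_{L^1}^2\ll\tau\ll\nu^{-2},
\]
and such $\tau$ exist when $\nu\|W\|_{L^1}\ll1$. This is the condition that intermittent jets already satisfy in order to overcome the viscosity. Noise and viscosity thus produce a single small error, which we estimate by an It\^o-Taylor expansion. The outcome is one perturbation result, Proposition \ref{prop:main}, from which both theorems follow.

Three further devices are borrowed. Restarting a linear evolution under a partition of unity in time is familiar from the deterministic Euler scheme of \cite{BDIS}. Absorbing random constants into rapidly growing frequencies, as in Section \ref{sec:energy}, follows \cite{HLP}. Choosing the parameters one step at a time and without rates, as in Section \ref{sec:u0}, follows \cite{CDZ}. Apart from textbook analysis and stochastic calculus, the only result we quote is the variational existence theorem for linear SPDEs.

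We close with some context. Suitable transport noise prevents blow-up of strong solutions with high probability \cite{Ag}, and probabilistically strong \emph{measure-valued} solutions can be obtained without convex integration \cite{GL}. We make no claim about the Leray-Hopf class. Since our argument uses It\^o calculus, it does not address the extension to fractional Brownian motion mentioned in a remark of \cite{Pa}.

\section{Preliminaries}\label{sec:prelim}

For $1<q<\infty$, $W^{s,q}$ is the Bessel potential space on $\T^3$, and $H^m_\sigma$ is the divergence-free part of $H^m=W^{m,2}$. We write $\cP$ for the Leray projector and $\Pi_{\ne0}$ for the removal of the spatial mean; both are bounded on every $W^{s,q}$. Unless stated otherwise, constants in $\lesssim$ are deterministic and depend only on the $\sigma_k$ and on fixed exponents. Throughout,
\[
p:=\tfrac{56}{55},\qquad \lambda\ge2\text{ is a power of }2,\qquad \tau:=\lambda^{-25},\qquad\mu:=\lambda^{15}.
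\]
No exponent is optimized.

\subsection{It\^o formulation and the linear equation}
Assume $0\notin I$, and put $I_0:=I\cup\{0\}$, $B^0_t:=t$ and
\[
L_k:=-\cP(\sigma_k\cdot\nabla)\quad(k\in I),\qquad L_0:=\Delta+\tfrac12\sum_{k\in I}L_k^2 .
\]
On divergence-free fields $L_0^*=L_0$ and $L_k^*=-L_k$ for $k\in I$. In It\^o form, \eqref{eq:NS} says that for every smooth divergence-free $\varphi$
\begin{equation}\label{eq:weak}
\langle u(t),\varphi\rangle=\langle u(0),\varphi\rangle+\int_0^t\langle u\otimes u,\nabla\varphi\rangle\,ds+\sum_{k\in I_0}\int_0^t\langle u,L_k^*\varphi\rangle\,dB^k .
\end{equation}
This is equivalent to the Stratonovich form, because $L_k^*\varphi$ is again a test field, so that the equation determines the covariation of $\langle u,L_k^*\varphi\rangle$ with $B^k$.

\begin{lem}\label{lem:linear}
Let $m\ge0$ be an integer, $s\ge0$, and let $F$ be $\mathcal F_s$-measurable with values in $H^m_\sigma$. The problem
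\[
dy=\sum_{k\in I_0}L_ky\,dB^k,\qquad y(s)=F,
\]
has a unique adapted solution $y(t)=S_{t,s}F$ with paths in $C_{loc}H^m_\sigma\cap L^2_{loc}H^{m+1}_\sigma$. Moreover $\E\|S_{t,s}F\|_{H^m}^r\lesssim\E\|F\|_{H^m}^r$ for $r\ge2$ and $s\le t\le s+1$.
\end{lem}

\begin{proof}
Leibniz' rule and $\dvg\sigma_k=0$ give, for $k\in I$ and divergence-free $y,y'$,
\begin{equation}\label{eq:skew}
|\langle L_ky,y'\rangle_{H^m}+\langle y,L_ky'\rangle_{H^m}|\lesssim\|y\|_{H^m}\|y'\|_{H^m}.
\end{equation}
Taking $y'=L_ky$ and using Young's inequality, we get
\begin{equation}\label{eq:coercive}
2\langle L_0y,y\rangle_{H^m}+\sum_{k\in I}\|L_ky\|_{H^m}^2\le-\|y\|_{H^{m+1}}^2+C\|y\|_{H^m}^2 .
\end{equation}
Consider the Gelfand triple $V\subset H\subset V'$ with $V=H^{m+1}_\sigma$ and $H=H^m_\sigma$. For bounded linear maps $L_0:V\to V'$ and $L_k:V\to H$ satisfying \eqref{eq:coercive}, and $F\in L^2(\Omega,H)$, the Krylov-Rozovskii theorem \cite[Theorems 4.2.4 and 4.2.5]{LR} gives a unique solution with paths in $C_{loc}H\cap L^2_{loc}V$, and It\^o's formula for $\|y\|_H^2$. General $F$ are reached by localizing on $\{\|F\|_H\le n\}$. By \eqref{eq:coercive} and \eqref{eq:skew}, the drift of $\|y\|_H^2$ is at most $C\|y\|_H^2$, and its diffusion coefficients are at most $C\|y\|_H^2$ in absolute value. The moment bounds follow from It\^o's formula and Gronwall's lemma.
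\end{proof}

\subsection{The linear equation on short time intervals}
The next lemma contains all the pathwise information on the noise that we need. It says that in time $\tau$ each derivative in the equation comes with a factor $\lambda^{-12}$, slightly larger than $\tau^{1/2}$.

\begin{lem}\label{lem:short}
There is a finite, adapted, non-decreasing, left-continuous process $K$ with $K(0)=1$, depending only on $B$ and the $\sigma_k$, with the following property. Let $\lambda$ be as above, let $s\ge0$ be a multiple of $\tau$, and let $F$ be smooth, divergence-free and $\mathcal F_s$-measurable. Then almost surely, for $s\le t'\le t\le s+3\tau$, integers $-1\le i\le3$ and $q\in\{p,2,2p\}$,
\[
\|S_{t,s}F-S_{t',s}F\|_{W^{i,q}}\lesssim K(t)\Big(\frac{t-t'}{\tau}\Big)^{1/4}\bigg(\sum_{d=1}^{240}\lambda^{-12d}\|F\|_{W^{i+d,q}}+\sum_{d=120}^{240}\lambda^{-12d}\|F\|_{H^{d+8}}\bigg).
\]
\end{lem}

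\begin{proof}
For a word $\bk=(k_1,\dots,k_n)\in I_0^n$ let $|\bk|:=n$ and $L_\bk:=L_{k_1}\cdots L_{k_n}$. This operator has order $d=d(\bk):=n+\#\{j:k_j=0\}$, and maps $W^{i+d,q}$ to $W^{i,q}$. Define iterated integrals by
\[
J_\emptyset[Y]:=Y,\qquad J_\bk[Y](t):=\int_s^tJ_{(k_2,\dots,k_n)}[Y]\,dB^{k_1}.
\]
Let $\{\varphi_l\}$ be the real trigonometric orthonormal basis of $H^0_\sigma$, and $\nu_l:=\|\varphi_l\|_{H^1}$, so that $\sum_l\nu_l^{-4}<\infty$. Substituting the linear equation into itself repeatedly gives
\begin{equation}\label{eq:taylor}
S_{t,s}F=F+\sum_{1\le|\bk|<120}J_\bk[1](t)\,L_\bk F+\sum_{|\bk|=120}\sum_l\langle F,\varphi_l\rangle\,J_\bk[L_\bk S_{\cdot,s}\varphi_l](t)
\end{equation}
whenever $F$ is a finite combination of the $\varphi_l$ with $\mathcal F_s$-measurable coefficients.

For a process $X$ with values in $\R$ or in $H^4$, let $[X]_t$ be $\tau^{1/4}$ times its $C^{1/4}$ seminorm on $[s,t\wedge(s+3\tau)]$, and $[X]_t:=0$ if $t\le s$. By the Burkholder-Davis-Gundy inequality and induction on $|\bk|\ge1$,
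\[
\|J_\bk[Y](t)-J_\bk[Y](t')\|_{L^{60}(\Omega)}\lesssim\tau^{d/2}\Big(\frac{t-t'}{\tau}\Big)^{1/2}\sup_{[s,s+3\tau]}\|Y\|_{L^{60}(\Omega)} .
\]
Kolmogorov's criterion, after rescaling time by $\tau$, then gives
\[
\big\|[J_\bk[Y]]_\infty\big\|_{L^{60}(\Omega)}\lesssim\tau^{d/2}\sup_{[s,s+3\tau]}\|Y\|_{L^{60}(\Omega)}.
\]
Set
\[
Z_{\lambda,s}(t):=\sum_{1\le|\bk|<120}\lambda^{12d}\,[J_\bk[1]]_t+\sum_{|\bk|=120}\lambda^{12d}\sum_l\nu_l^{-d-8}\,[J_\bk[L_\bk S_{\cdot,s}\varphi_l]]_t .
\]
We have $\lambda^{12d}\tau^{d/2}\le\lambda^{-1/2}$, and $\|L_\bk S_{t,s}\varphi_l\|_{L^{60}(\Omega,H^4)}\lesssim\nu_l^{d+4}$ by Lemma \ref{lem:linear}. Hence $\E Z_{\lambda,s}(\infty)^{60}\lesssim\lambda^{-30}$. There are at most $1+t\lambda^{25}$ grid points $s\le t$, so $\E\sum_\lambda\sum_sZ_{\lambda,s}(t)^{60}<\infty$ for every $t$. Therefore
\[
K(t):=1+\sup_{\lambda,s}Z_{\lambda,s}(t)
\]
is almost surely finite. It is adapted, non-decreasing and left-continuous because the processes $t\mapsto[X]_t$ are.

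Since $|\langle F,\varphi_l\rangle|\lesssim\nu_l^{-d-8}\|F\|_{H^{d+8}}$, the series in \eqref{eq:taylor} converges uniformly in $H^4$ for every smooth $F$. By Lemma \ref{lem:linear} and localization, $S_{t,s}$ is continuous in probability, so \eqref{eq:taylor} holds for all such $F$. The claim follows from \eqref{eq:taylor} and the embedding $H^4\subset W^{i,q}$.
\end{proof}

\subsection{Intermittent jets}\label{ssec:jets}
Let $\Lambda$ consist of the six vectors $\xi=\mathbf e_i\pm\mathbf e_j$, $1\le i<j\le3$. For each of them let $\xi':=\mathbf e_i\mp\mathbf e_j$, and let $\xi''$ be the remaining coordinate vector. The vectors $\xi,\xi',\xi''$ are orthogonal. We write $\partial_\xi:=\xi\cdot\nabla$ and, for $a=(a_\xi)_{\xi\in\Lambda}$,
\[
Q(a):=\sum_{\xi\in\Lambda}a_\xi^2\,\xi\otimes\xi .
\]
The matrices $\xi\otimes\xi$ add up to $4\,\mathrm{Id}$ and form a basis of the symmetric matrices. We denote by $c_\xi(R)$ the coordinates of $R$ in this basis, and $|R|_*:=\max_\xi|c_\xi(R)|$.

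Fix $\Psi\in C_c^\infty((-1,1)^3)$ with $\int(\partial_2\Psi)^2=(2\pi)^3$. Let $\Psi_\lambda$ and $\Phi_\lambda$ be the $2\pi$-periodizations of
\[
\lambda^{14}\Psi(\lambda^8y_1,\lambda^{10}y_2,\lambda^{10}y_3)\quad\text{and}\quad\lambda^{14}(\partial_2\Psi)(\lambda^8y_1,\lambda^{10}y_2,\lambda^{10}y_3).
\]
Choose points $x_\xi$ such that the six closed curves $x_\xi+\R\xi$ are disjoint in $\T^3$; a generic choice works. With $X=\lambda(x-\mu t\xi)-x_\xi$ and $y=(\xi\cdot X,\xi'\cdot X,\xi''\cdot X)$, define
\[
\phi_\xi(t,x):=\Phi_\lambda(y),\qquad\psi_\xi(t,x):=\tfrac12\lambda^{-11}\Psi_\lambda(y).
\]
The map $x\mapsto y$ has a non-singular integer matrix, so it preserves the measure of $\T^3$. On the support of $\phi_\xi$, the point $\lambda x$ is within $C\lambda^{-10}$ of $x_\xi+\R\xi$. Thus, for $\lambda$ larger than an absolute constant $\lambda_*$,
\begin{equation}\label{eq:jets}
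\begin{gathered}
\partial_{\xi'}\psi_\xi=\phi_\xi,\qquad(\mu^{-1}\partial_t+\partial_\xi)\phi_\xi=0,\qquad\int_{\T^3}(\phi_\xi^2-1)\,dx=0,\\
\phi_\xi\phi_{\tilde\xi}=0\quad\text{for }\xi\ne\tilde\xi.
\end{gathered}
\end{equation}

To record sizes, put $m_q:=\lambda^{14-28/q}$, so that
\[
m_p=\lambda^{-27/2},\qquad m_2=1,\qquad m_{2p}=\lambda^{1/4}.
\]
We write $F=\cO(M)$ if
\[
\|F\|_{W^{i,q}}+\lambda^{-24}\|\partial_tF\|_{W^{i,q}}\lesssim M\lambda^{11i}m_q\qquad\text{for }0\le i\le248,\quad q\in\{p,2,2p\}.
\]
The function $\phi_\xi$ has height $\lesssim\lambda^{14}$ on a set of measure $\lesssim\lambda^{-28}$. A space derivative costs $\lambda^{11}$, the derivative $\partial_\xi$ costs only $\lambda^9$, and $\partial_t=-\mu\partial_\xi$ costs $\lambda^{24}$. The same holds for $\lambda^{11}\psi_\xi$. Hence
\begin{equation}\label{eq:sizes}
\phi_\xi=\cO(1),\quad\psi_\xi=\cO(\lambda^{-11}),\quad\partial_\xi\psi_\xi=\cO(\lambda^{-2}),\quad\mu^{-1}(\phi_\xi^2-1)=\cO(\lambda^{-1}).
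\end{equation}
Finally, at each time $\phi_\xi^2-1=h(\lambda x)$, where $h$ has zero mean on $\T^3$ and $\|h\|_{L^p}\lesssim m_{2p}^2=\lambda^{1/2}$. So $\phi_\xi^2-1=\dvg U$, where $U=\lambda^{-1}(\nabla\Delta^{-1}h)(\lambda x)$ satisfies $\|U\|_{L^p}\lesssim\lambda^{-1/2}$. From $\alpha\dvg U=\dvg(\alpha U)-\nabla\alpha\cdot U$ we obtain, for every $\alpha\in C^1(\T^3)$,
\begin{equation}\label{eq:osc}
\|\alpha(\phi_\xi^2-1)\|_{W^{-1,p}}+\Big|\int_{\T^3}\alpha(\phi_\xi^2-1)\,dx\Big|\lesssim\lambda^{-1/2}\|\alpha\|_{C^1}.
\end{equation}

\section{Solutions with prescribed energy}\label{sec:energy}

We call a pair of adapted processes $(v,f)$ \emph{admissible} if $v\in C_{loc}H^0_\sigma\cap L^2_{loc}H^1$, if $f\in C_{loc}H^0_\sigma$ has zero mean, and if
\[
dv=\sum_{k\in I_0}L_kv\,dB^k+f\,dt .
\]
Sums of admissible pairs are admissible. Let $\mathcal R:=(\nabla+\nabla^\top)\Delta^{-1}$, a variant of the antidivergence of \cite{DLS}. If $F$ is divergence-free with zero mean, then $\mathcal RF$ is symmetric and traceless, $\dvg\mathcal RF=F$, and $\|\mathcal RF\|_{L^p}\lesssim\|F\|_{W^{-1,p}}$. The \emph{Reynolds stress} of $(v,f)$ is
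\[
R:=\mathcal R\big(f+\cP\dvg(v\otimes v)\big).
\]
It belongs to $L^2_{loc}L^p$, since $\|v\otimes v\|_{L^p}\lesssim\|v\|_{L^2}\|v\|_{H^1}$. The process $v$ satisfies \eqref{eq:weak} with the extra term $-\int_0^t\langle R,\nabla\varphi\rangle\,ds$. Consequently, if $(v_n,f_n)$ are admissible and almost surely
\begin{equation}\label{eq:limit}
v_n\to u\ \text{ in }C_{loc}H^{-1}\cap L^2_{loc}L^2,\qquad R_n\to0\ \text{ in }L^2_{loc}L^p,
\end{equation}
then $u$ is a solution of \eqref{eq:NS}. Indeed $u$ is continuous and adapted in $H^{-1}$, the Lebesgue integrals in \eqref{eq:weak} converge almost surely, and the It\^o integrals converge in probability.

\subsection{Main proposition and iterative step}\label{ssec:step}
We set $\mathcal F_t:=\mathcal F_0$ for $t<0$.

\begin{prop}\label{prop:main}
Let $\lambda\ge\lambda_*$, and let $a=(a_\xi)_{\xi\in\Lambda}$ be adapted and smooth on $\R\times\T^3$. Put
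\[
A(t):=1+\|a\|_{C^{250}([-1,t]\times\T^3)},\qquad\eta(t):=K(t)^2A(t)^4\lambda^{-1/2}.
\]
There is an admissible pair $(w,g)$ such that almost surely, at every time $t\ge0$,
\begin{align}
\|g+\cP\dvg(w\otimes w-Q(a))\|_{W^{-1,p}}&\lesssim\eta(t),\label{est:stress}\\
\Big|\|w\|_{L^2}^2-\int_{\T^3}\tr Q(a)\,dx\Big|&\lesssim\eta(t),\label{est:energy}\\
\|w\|_{W^{7/6,p}}&\lesssim\eta(t),\label{est:small}\\
\|w\|_{C^{1/4}([0,t],H^3)}+\|g\|_{C^{1/4}([0,t],H^3)}&\lesssim K(t)A(t)^2\lambda^{65}.\label{est:crude}
\end{align}
On $[0,t]$ the pair depends on $a$ only through its values at times $\le t$. If $a=0$ at negative times, then $w(0)=0$.
\end{prop}

Both theorems are proved by repeating the following step. Suppose we are given an admissible pair $(v_n,f_n)$ with stress $R_n$, a continuous adapted process $\theta_n(t)\ge0$, and parameters $\ell\in(0,1)$ and $\lambda\ge\lambda_*$. For $t\ge0$ define
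\[
\bar a_\xi:=\Big(|R_n|_*-c_\xi(R_n)+\frac{\theta_n}{12(2\pi)^3}\Big)^{1/2}.
\]
Then $Q(\bar a)+R_n$ is a scalar function times the identity, and
\begin{equation}\label{eq:Qbar}
\cP\dvg Q(\bar a)=-\dvg R_n,\qquad\int_{\T^3}\tr Q(\bar a)\,dx=\theta_n+12\int_{\T^3}|R_n|_*\,dx.
\end{equation}
Extend $\bar a$ to negative times, either by $\bar a(0)$ or by zero, as specified later. Let $a$ be its space-time mollification at scale $\ell$, with a kernel supported in $0<t<\ell$, so that $a$ is adapted. Let $(w_{n+1},g_{n+1})$ and $\eta_n$ be given by Proposition \ref{prop:main}, and set
\begin{gather*}
v_{n+1}:=v_n+w_{n+1},\qquad f_{n+1}:=f_n+g_{n+1},\\
\varepsilon_n:=\|Q(a)-Q(\bar a)\|_{L^p}+\eta_n\,(1+\|v_n\|_{H^1}).
\end{gather*}

\begin{lem}\label{lem:step}
At every time $t\ge0$ at which $v_n(t)\in H^1$,
\begin{gather}
\|R_{n+1}\|_{L^p}\lesssim\varepsilon_n,\label{est:R}\\
\big|\|w_{n+1}\|_{L^2}^2-\theta_n\big|+\big|\|v_{n+1}\|_{L^2}^2-\|v_n\|_{L^2}^2-\theta_n\big|\lesssim\|R_n\|_{L^p}+\varepsilon_n.\label{est:L2}
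\end{gather}
\end{lem}

\begin{proof}
Write $(w,g)=(w_{n+1},g_{n+1})$. By \eqref{eq:Qbar},
\[
\dvg R_{n+1}=\big[g+\cP\dvg(w\otimes w-Q(a))\big]+\cP\dvg\big[Q(a)-Q(\bar a)+v_n\otimes w+w\otimes v_n\big].
\]
By Sobolev's inequality and \eqref{est:small},
\[
\|v_n\otimes w\|_{L^p}\lesssim\|v_n\|_{L^6}\|w\|_{L^{3/2}}\lesssim\eta_n\|v_n\|_{H^1}.
\]
Now \eqref{est:R} follows from \eqref{est:stress}. The bound \eqref{est:L2} follows from \eqref{est:energy}, \eqref{eq:Qbar} and the same estimate for $\langle v_n,w\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Choose $K_*\ge1$ with $\PP\{K(T)\le K_*\}\ge\varkappa$, and let
\[
\mathfrak t:=T\wedge\inf\{t:K(t)>K_*\}.
\]
This stopping time does not depend on $e$. It satisfies $\PP\{\mathfrak t\ge T\}\ge\varkappa$ and, by left-continuity, $K(\mathfrak t)\le K_*$.

Let $b:=10^7$, $\lambda_n:=\lambda_0^{b^n}$ for $n\ge-1$, and $\delta_n:=\lambda_{n-1}^{-1/2}$. Here $\lambda_0$ is a power of $2$, large in terms of $K_*,\underline e,\overline e$ and the $\sigma_k$. Start from $v_0=f_0=0$. At step $n$ extend $\bar a$ by $\bar a(0)$, and take
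\[
\lambda=\lambda_{n+1},\qquad\ell=\lambda_n^{-1200},\qquad\theta_n=(G_n-\delta_n)_+,\quad\text{where }G_n:=e-\|v_n\|_{L^2}^2 .
\]
In this proof constants may depend on $\overline e$, but not on $n$, $t$ or $\lambda_0$.

\emph{Step 1: the errors are small.} Fix $\omega$ and $t$, let $K=K(t)$, and put
\[
X_n:=1+\|v_n\|_{C^{1/4}([0,t],H^3)}+\|f_n\|_{C^{1/4}([0,t],H^3)}.
\]
Since $H^3$ is an algebra contained in $C^1$, both $R_n$ and $\theta_n$ have space-time $C^{1/4}$ norm $\lesssim X_n^2$. Hence $\|\bar a\|_{C^{1/8}}\lesssim X_n$. It follows that $A(t)\lesssim\ell^{-250}X_n$ and $|Q(a)-Q(\bar a)|\lesssim\ell^{1/8}X_n^2$. By \eqref{est:crude} and the definition of $\varepsilon_n$, there is $C\ge1$ such that
\begin{align*}
X_{n+1}&\le CKX_n^2\,\ell^{-500}\lambda_{n+1}^{65},\\
\sup_{[0,t]}\varepsilon_n&\le CX_n^2\,\ell^{1/8}+CK^2X_n^5\,\ell^{-1000}\lambda_{n+1}^{-1/2}.
\end{align*}
Write $X_n=\lambda_n^{x_n}$, so that $x_0=0$. As soon as $\lambda_n\ge CK$, the first inequality gives $x_{n+1}\le66+2x_n/b$. If in addition $x_n\le70$, the second gives $\varepsilon_n\le\lambda_n^{-1}$. Therefore
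\begin{equation}\label{eq:good}
X_n\le\lambda_n^{70},\qquad\sup_{[0,t]}\varepsilon_n\le\lambda_n^{-1}
\end{equation}
for all large $n$. If $t\le\mathfrak t$, then \eqref{eq:good} holds for all $n\ge0$, because we may assume $\lambda_0\ge CK_*$.

When \eqref{eq:good} holds for $n-1$ and $n$, \eqref{est:R} gives $\|R_n\|_{L^p}+\varepsilon_n\lesssim\delta_n^2$. For $n=0$ only \eqref{eq:good} at $0$ is needed, as $R_0=0$. Note that $G_n-\theta_n=\min(G_n,\delta_n)$. For large $\lambda_0$, \eqref{est:L2} thus gives, on $[0,t]$,
\begin{equation}\label{eq:gap}
|G_{n+1}-\min(G_n,\delta_n)|\le\tfrac12\delta_n,\qquad\|w_{n+1}\|_{L^2}^2\le\theta_n+\delta_n .
\end{equation}
Again, this holds for all large $n$, and for all $n\ge0$ if $t\le\mathfrak t$.

\emph{Step 2: convergence.} For large $n$, \eqref{eq:gap} implies $\theta_{n+1}\le2\delta_n$, and then $\|w_{n+2}\|_{L^2}^2\le3\delta_n$. Moreover $\|w_{n+2}\|_{H^1}\le2\lambda_{n+2}^{70}$ by \eqref{eq:good}. With $\gamma:=10^{-24}$, interpolation gives
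\[
\|w_{n+2}\|_{H^\gamma}\lesssim\lambda_{n-1}^{-(1-\gamma)/4+70b^3\gamma}\le\lambda_{n-1}^{-1/10}.
\]
Also $\|w_{n+1}\|_{W^{1+\gamma,1}}+\|R_{n+1}\|_{L^p}\lesssim\lambda_n^{-1}$, by \eqref{est:small}, \eqref{est:R} and \eqref{eq:good}. These bounds are uniform on $[0,t]$, and $t$ is arbitrary. So $v_n$ converges almost surely in $C_{loc}([0,\infty),H^\gamma\cap W^{1+\gamma,1})$, and its limit $u$ is a solution by \eqref{eq:limit}.

\emph{Step 3: the energy.} We may assume $\delta_0\le\underline e$ and $\delta_{n+1}\le\delta_n/2$, so that $G_0\ge\delta_0$. On $[0,\mathfrak t]$, if $G_n\ge\delta_n$ then \eqref{eq:gap} gives $\delta_{n+1}\le G_{n+1}\le2\delta_n$. By induction $G_n\to0$, that is, $\|u\|_{L^2}^2=e$ on $[0,\mathfrak t]$.

The parameters depend on $e$ only through $\underline e$ and $\overline e$. By induction, $(v_n,f_n)$ on $[0,T/2]$ otherwise depends only on $e|_{[0,T/2]}$. This proves the last assertion.
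\end{proof}

\begin{rmk}\label{rmk:bounds}
No assignment $e\mapsto u$ can satisfy the last assertion of Theorem \ref{thm:energy} for all profiles at once, without common bounds. Suppose one did, and let $u$ correspond to $e\equiv1$. Let $u^h$ correspond to a profile with values in $[h,1]$ that equals $1$ on $[0,T/2]$ and $h$ at time $T/2+h$. Since $\|u^h\|_{L^2}\le1$ on $[0,\mathfrak t]$, \eqref{eq:weak} shows that $\langle u^h(T/2+h)-u(T/2),\varphi\rangle\to0$ in probability on $\{\mathfrak t\ge T\}$ as $h\to0$. Hence $u(T/2)=0$ on this event, although its energy is $1$.
\end{rmk}

It remains to prove Proposition \ref{prop:main}. We abbreviate $A=A(t)$ and $K=K(t)$; all estimates below concern times in $[-1,t]$.

\subsection{The perturbation without noise}
Let $W:=W^{(p)}+W^{(c)}+W^{(t)}$, where the principal part, the incompressibility corrector and the temporal corrector are defined by
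\begin{align*}
W^{(p)}&:=\sum_\xi a_\xi\phi_\xi\,\xi,\\
W^{(p)}+W^{(c)}&:=\sum_\xi\big(\xi\,\partial_{\xi'}-\xi'\,\partial_\xi\big)(a_\xi\psi_\xi),\\
W^{(t)}&:=\mu^{-1}\cP\Pi_{\ne0}\sum_\xi a_\xi^2(\phi_\xi^2-1)\,\xi .
\end{align*}
The field $W$ is smooth, adapted and divergence-free, with zero mean. Since $\partial_{\xi'}\psi_\xi=\phi_\xi$, each term of $W^{(c)}$ is a multiple of $\psi_\xi$ or of $\partial_\xi\psi_\xi$. So \eqref{eq:sizes} gives
\begin{equation}\label{eq:Wsize}
W^{(p)}=\cO(A),\qquad W-W^{(p)}=\cO(A^2\lambda^{-1}).
\end{equation}
The jets have disjoint supports, so
\[
E:=W^{(p)}\otimes W^{(p)}-Q(a)=\sum_\xi a_\xi^2(\phi_\xi^2-1)\,\xi\otimes\xi .
\]
The operator $\mu^{-1}\partial_t+\partial_\xi$ annihilates $\phi_\xi$, and therefore
\[
\partial_tW^{(t)}+\cP\dvg E=\cP\Pi_{\ne0}\sum_\xi\xi\,(\phi_\xi^2-1)\,(\mu^{-1}\partial_t+\partial_\xi)a_\xi^2 .
\]
We bound this expression and $\int\tr E$ by \eqref{eq:osc}. Moreover,
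\[
\|\partial_t(W^{(p)}+W^{(c)})\|_{W^{-1,p}}\lesssim\sum_\xi\|\partial_t(a_\xi\psi_\xi)\|_{L^p}\lesssim A\lambda^{24-11}m_p=A\lambda^{-1/2}.
\]
Altogether,
\begin{equation}\label{eq:Weq}
\|\partial_tW+\cP\dvg E\|_{W^{-1,p}}+\Big|\int_{\T^3}\tr E\,dx\Big|\lesssim A^2\lambda^{-1/2}.
\end{equation}

\subsection{The perturbation with noise}
Let $\zeta(r):=(1-|r-1|)_+$ and $\chi(r):=\int_{r-1}^r\zeta$. For $j\in\Z$ set
\[
t_j:=j\tau,\qquad\zeta_j(t):=\zeta(t/\tau-j),\qquad\chi_j(t):=\chi(t/\tau-j).
\]
Both families are partitions of unity, supported in $[t_j,t_j+2\tau]$ and $[t_j,t_j+3\tau]$ respectively, and $\chi_j'=(\zeta_j-\zeta_{j+1})/\tau$. For $t\ge0$ define
\begin{equation}\label{eq:w}
w:=\sum_j\chi_jY_j,\qquad g:=\sum_j\chi_j'Y_j,\qquad\text{where }Y_j(t):=S_{t,\,t_j\vee0}\,W(t_j).
\end{equation}
At time $t$ only the at most three indices with $t_j<t<t_j+3\tau$ contribute. Each $Y_j$ solves the linear equation and keeps zero mean, so $(w,g)$ is admissible by the product rule. The last two assertions of Proposition \ref{prop:main} are clear from \eqref{eq:w}.

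We apply Lemma \ref{lem:short} to $F=W(t_j)$, recalling that $W=\cO(A^2)$. The first sum there is
\[
\lesssim A^2\sum_{d\ge1}\lambda^{-12d+11(i+d)}m_q\lesssim A^2\lambda^{11i-1}m_q.
\]
The second is $\lesssim A^2\sum_{d\ge120}\lambda^{88-d}\lesssim A^2\lambda^{-32}$, which is smaller, since $\lambda^{11i-1}m_q\ge\lambda^{-51/2}$. Thus, for $-1\le i\le3$, $q\in\{p,2,2p\}$ and $t_j\vee0\le t'\le t\le t_j+3\tau$,
\begin{equation}\label{eq:Yholder}
\|Y_j(t)-Y_j(t')\|_{W^{i,q}}\lesssim KA^2\Big(\frac{t-t'}{\tau}\Big)^{1/4}\lambda^{11i-1}m_q .
\end{equation}
In particular,
\begin{equation}\label{eq:Y}
\|Y_j(t)-W(t_j)\|_{W^{i,q}}\lesssim KA^2\lambda^{11i-1}m_q .
\end{equation}

\subsection{Estimates on the velocity}
By \eqref{eq:Wsize} and \eqref{eq:Y}, we have $\|w\|_{W^{i,p}}\lesssim KA^2\lambda^{11i}m_p$ for $i=1,2$. Interpolation gives
\[
\|w\|_{W^{7/6,p}}\lesssim KA^2\lambda^{77/6-27/2}=KA^2\lambda^{-2/3},
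\]
which implies \eqref{est:small}. Next use \eqref{eq:Wsize} and \eqref{eq:Yholder} with $i=3$ and $q=2$. Each term $\chi_jY_j$ or $\chi_j'Y_j$ has $C^{1/4}([0,t],H^3)$ norm $\lesssim\tau^{-5/4}KA^2\lambda^{33}\le KA^2\lambda^{65}$. The supports have bounded overlap, so \eqref{est:crude} follows.

\subsection{Estimates on the Reynolds stress and on the energy}
Let $s\in[t-3\tau,t]$. Since $\tau\lambda^{24}=\lambda^{-1}$, \eqref{eq:Wsize} shows that $\|W(t_j)-W^{(p)}(s)\|_{L^{2p}}\lesssim A^2\lambda^{-1}m_{2p}$ for the indices $j$ contributing at time $t$. Together with \eqref{eq:Y}, this gives
\[
\|w(t)-W^{(p)}(s)\|_{L^{2p}}\lesssim KA^2\lambda^{-1}m_{2p}.
\]
Also $\|W^{(p)}(s)\|_{L^{2p}}\lesssim Am_{2p}$ and $|Q(a(t))-Q(a(s))|\lesssim A^2\tau$. Therefore
\begin{equation}\label{eq:quad}
\|(w\otimes w-Q(a))(t)-E(s)\|_{L^p}\lesssim K^2A^4\lambda^{-1}m_{2p}^2=\eta(t).
\end{equation}
Integrating the trace and using \eqref{eq:Weq} proves \eqref{est:energy}.

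For \eqref{est:stress}, summation by parts in \eqref{eq:w} gives
\[
g(t)=\sum_j\zeta_j(t)\,\frac1\tau\int_{t_{j-1}}^{t_j}\partial_sW(s)\,ds+\sum_j\chi_j'(t)\big(Y_j(t)-W(t_j)\big).
\]
The second sum is the cost of resetting. By \eqref{eq:Y} with $i=-1$, its $W^{-1,p}$ norm is
\[
\lesssim\tau^{-1}KA^2\lambda^{-12}m_p=KA^2\lambda^{25-12-27/2}\le\eta(t).
\]
The first sum is an average of $\partial_sW(s)$ over $s\in[t-3\tau,t]$. For each such $s$, \eqref{eq:Weq} and \eqref{eq:quad} give
\[
\|\partial_sW(s)+\cP\dvg(w\otimes w-Q(a))(t)\|_{W^{-1,p}}\lesssim\eta(t).
\]
Averaging in $s$ proves \eqref{est:stress} and completes the proof of Proposition \ref{prop:main}.\qed

\section{Solutions with prescribed initial condition}\label{sec:u0}

Here we iterate the step of Section \ref{ssec:step} again, and no rates are needed.

\begin{proof}[Proof of Theorem \ref{thm:u0}]
Start from $v_0(t):=S_{t,0}u_0$ and $f_0:=0$. This pair is admissible by Lemma \ref{lem:linear}. Fix a number $\Theta\ge0$, and take $\theta_0=\Theta$ and $\theta_n=0$ for $n\ge1$. At each step extend $\bar a$ by zero to negative times. Then $a=0$ at negative times, so $v_n(0)=u_0$ for all $n$.

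\emph{Step 1: choice of the parameters.} Since $R_n\in L^2_{loc}L^p$, we have $\bar a\in L^4_{loc}L^{2p}$. Hence, almost surely, $a\to\bar a$ in $L^4_{loc}L^{2p}$ and $Q(a)\to Q(\bar a)$ in $L^2_{loc}L^p$ as $\ell\to0$. For fixed $\ell$, the process $A$ is finite and does not depend on $\lambda$, so $\eta_n(n+1)\to0$ as $\lambda\to\infty$. Recall also that $\eta_n$ is non-decreasing in time and that $v_n\in L^2_{loc}H^1$. We can therefore choose deterministic values, first of $\ell$ and then of $\lambda$, such that the event
\[
\Omega_n:=\big\{\eta_n(n+1)+\|\varepsilon_n\|_{L^2(0,n+1)}\le4^{-n}\big\}
\]
has probability at least $1-2^{-n-2}$.

\emph{Step 2: convergence.} Let $n\ge1$. On $\Omega_{n-1}\cap\Omega_n$, Lemma \ref{lem:step} and \eqref{est:small} give
\begin{equation}\label{eq:summable}
\|R_n\|_{L^2([0,n],L^p)}+\|w_{n+1}\|_{L^4([0,n],L^2)}^2+\|w_{n+1}\|_{C([0,n],W^{7/6,p})}\lesssim4^{-n}.
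\end{equation}
By the Borel-Cantelli lemma, almost surely this holds for all large $n$. So $\sum_nw_n$ converges in $L^4_{loc}L^2\cap C_{loc}W^{7/6,p}$, and $R_n\to0$ in $L^2_{loc}L^p$. We have $W^{7/6,p}\subset W^{1,1}\subset H^{-1}$ and $v_0\in C_{loc}L^2\cap L^2_{loc}H^1$. By \eqref{eq:limit},
\[
u^\Theta:=v_0+\sum_{n\ge1}w_n
\]
is a solution with $u^\Theta(0)=u_0$ and with the stated regularity.

\emph{Step 3: non-uniqueness.} Let $\|\cdot\|$ denote the norm of $L^4([0,1],L^2)$. The event $\bigcap_n\Omega_n$ has probability at least $1/2$. On it, \eqref{est:L2} and \eqref{eq:summable} give
\[
\|w_1\|^2\ge\Theta-C\big(1+\|R_0\|_{L^2([0,1],L^p)}\big),\qquad\sum_{n\ge2}\|w_n\|\le C.
\]
None of $C$, $v_0$, $R_0$ depends on $\Theta$. So there is a finite random variable $Z$, the same for all $\Theta$, such that
\[
\PP\big\{\|u^\Theta\|\ge\sqrt\Theta-Z\big\}\ge\tfrac12 .
\]
Letting $\Theta\to\infty$, we see that the laws of the finite random variables $\|u^\Theta\|$ do not form a tight family. Every finite family of laws on $\R$ is tight, so infinitely many of these laws are distinct.
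\end{proof}

\end{document}
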